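\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\snr}{\mathbf{snr}}
\newcommand{\spr}{\mathbf{spr}}
\newcommand{\sdr}{\mathbf{sdr}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\rem}{\mathit{rem}}
\newcommand{\red}{\mathit{red}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}

\title{Reducibility of Gene Patterns in Ciliates\\ by Rerouting a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciliates rewrite each micronuclear gene into its macronuclear form, a
process that is modelled by three recombination operations. Brijder,
Hoogeboom and Rozenberg used the reduction graph to characterize the
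gene patterns that can arise along the way, for every subset of these
operations. We give a short and self-contained proof of their theorem.
It has two steps: (1) all intermediate patterns are labels of paths in
one fixed graph; (2) if loop recombination is allowed to discard
pointers, then counting letters tells whether any were discarded. The
same paths also give the number of loop recombinations in an assembly.
\end{abstract}

\section{Introduction}

A ciliate keeps its genes in two versions. In the micronucleus a gene
is broken into segments, which may be shuffled and inverted, and in
the macronucleus these segments are joined in their proper order. The
passage from the first version to the second is called gene assembly.
It is guided by short repeated sequences, the \emph{pointers}. The
string pointer reduction system \cite{EPPR,Book} records only the
pointers, and describes loop, hairpin and double-loop recombination by
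three rewriting rules.

Brijder, Hoogeboom and Rozenberg \cite{BHR} adapted the breakpoint
graph of sorting by reversal \cite{HP} to this system. Their
\emph{reduction graph} determines a string, the \emph{reduct}. Their
main theorem says that $u$ can be rewritten into $v$ exactly when $v$
is the reduct and the pointers absent from $v$ can be eliminated when
considered on their own (Theorem~\ref{th_main} below). The proof in
\cite{BHR}, see also \cite[Chapter~2]{Thesis}, introduces reduction
functions on graphs and shows that they simulate each rule up to
isomorphism. This takes a case analysis of the pointers next to those
being removed. An argument about cyclic components then deals with
loop recombination. Later work \cite{BHM} quotes the simulation
theorem, and we know of no other published proof of the
characterization.

The proof given here never changes the graph. The string $u$ is the
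label of a path, and each rule cuts the current path and rejoins the
pieces along edges that are already present. In the end the path lies
inside the reduction graph, where only one path is available. A count
of letters takes the place of the argument about cyclic components.

Several ingredients have earlier sources. The graph we use is a
labelled form of the \emph{extended reduction graph}, which Brijder
and Hoogeboom \cite{Fibers} introduced to describe the strings that
share a reduction graph. Reversing one piece of a walk and exchanging
two pieces are classical operations on Euler tours, due to Kotzig
\cite{Kotzig} and, for alternating tours, Pevzner \cite{Pevzner}.
Gene assembly has been described by such tours and circuit
decompositions in \cite{EHR,Algebra}; see also \cite{FourReg}. What we
add is the derivation of the reducibility theorem from this point of
view, together with the relaxed rule that handles loop recombination.

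Section~\ref{sec_sprs} fixes the model.
Sections~\ref{sec_rem} and~\ref{sec_graph} each prove one lemma, and
Section~\ref{sec_main} combines the two into the theorem. No outside
result is used up to that point. As an application,
Section~\ref{sec_cyclic} recovers the second principal result of
\cite{BHR}, on the number of loop recombinations.

\section{The String Pointer Reduction System}\label{sec_sprs}

Our notation follows \cite{BHR}. Let $\Delta=\{2,\ldots,\kappa\}$ with
$\kappa\ge2$. For $D\subseteq\Delta$ put
$\Pi_D=D\cup\{\bar a\mid a\in D\}$. The letters of $\Pi=\Pi_\Delta$
are the \emph{pointers}, and $\bar{\bar p}=p$. We write $\lambda$ for
the empty string, and $\bar w=\bar x_m\cdots\bar x_1$ for the
\emph{inverse} of $w=x_1\cdots x_m$. The set $\dom(w)$ consists of
those $a\in\Delta$ for which $a$ or $\bar a$ occurs in $w$. We call
$w$ \emph{legal} if, for each $a\in\dom(w)$, exactly two of its
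letters belong to $\{a,\bar a\}$.

For pointers $p$ and $q\notin\{p,\bar p\}$, the string
\emph{negative}, \emph{positive} and \emph{double} rules are the
following partial functions on legal strings:
\begin{align*}
\snr_p(u_1\,p\,p\,u_2)&=u_1u_2,\\
\spr_p(u_1\,p\,u_2\,\bar p\,u_3)&=u_1\bar u_2u_3,\\
\sdr_{p,q}(u_1\,p\,u_2\,q\,u_3\,p\,u_4\,q\,u_5)&=u_1u_4u_3u_2u_5.
\end{align*}
They model loop, hairpin and double-loop recombination, in this order,
and they form the sets $Snr$, $Spr$ and $Sdr$.

\begin{Definition}
Let $S\subseteq\{Snr,Spr,Sdr\}$. An \emph{$S$-reduction} of a legal
string $u$ is a composition $\varphi$ of zero or more rules, of the
types in $S$, that is applicable to $u$. In that case $u$ is
\emph{reducible to $\varphi(u)$ in $S$}. If $\varphi(u)=\lambda$, then
$\varphi$ is \emph{successful}, and $u$ is \emph{successful in $S$}.
We omit $S$ when all three types are allowed.
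\end{Definition}

\section{Pointer Removal and Relaxed Rules}\label{sec_rem}

In this section and the next, $u$ is a fixed legal string and
$D\subseteq\dom(u)$. The pointers in $\Pi_D$ are called
\emph{passive}, and the others \emph{active}. A rule is \emph{active}
if the pointers in its subscript are. The homomorphism $\rem_D$ erases
the passive letters of a string $w$, and $|w|_D$ is their number.

A reduction of $\rem_D(u)$ need not be applicable to $u$, because
passive letters may separate the two letters of a negative rule. We
let that rule throw them away.

\begin{Definition}
For an active rule $\rho$, the \emph{relaxed rule} $\rho^D$ is a
partial function on the strings $w$ for which $\rem_D(w)$ is legal.
For negative rules it is
\[
\snr_p^D(u_1\,p\,\delta\,p\,u_2)=u_1u_2\qquad(\delta\in\Pi_D^*),
\]
and for positive and double rules it has the same formula as $\rho$.
For a composition $\varphi$ of active rules, $\varphi^D$ is obtained
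by relaxing each of them.
\end{Definition}

\begin{Example}\label{ex_run}
Take $u=2\,4\,3\,\bar2\,\bar3\,4$ and $D=\{4\}$. Then
$\varphi=\snr_{\bar3}\,\spr_2$ is a successful reduction of
$\rem_D(u)=2\,3\,\bar2\,\bar3$. It is not applicable to $u$, since
$\spr_2(u)=\bar3\,\bar4\,\bar3\,4$. The relaxed version is applicable,
and $\varphi^D(u)=4$.
\end{Example}

The next lemma is a variant of the pointer removal lemma in
\cite[Section~5]{BHR}.

\begin{Lemma}\label{lem_relax}
Let $\varphi$ be a composition of active rules.
\begin{enumerate}
\item $\varphi$ is applicable to $\rem_D(u)$ iff $\varphi^D$ is
applicable to $u$. In that case
$\varphi(\rem_D(u))=\rem_D(\varphi^D(u))$.
\item $\varphi$ is applicable to $u$ iff $\varphi^D$ is applicable to
$u$ and $|\varphi^D(u)|_D=|u|_D$. In that case
$\varphi(u)=\varphi^D(u)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Consider one active rule $\rho$ and a string $w$ with $\rem_D(w)$
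legal. The active letters appear in the same order in $w$ and in
$\rem_D(w)$, and two of them are adjacent in $\rem_D(w)$ iff only
passive letters separate them in $w$. So $\rho$ is applicable to
$\rem_D(w)$ iff $\rho^D$ is applicable to $w$. Then
$\rho(\rem_D(w))=\rem_D(\rho^D(w))$, because $\rem_D$ is a
homomorphism that commutes with inversion. Now use induction on the
number of rules.

(2) A relaxed negative rule with $\delta\ne\lambda$ lowers the number
of passive letters, and the ordinary rule is not applicable in that
situation. Every other relaxed step preserves this number and, on a
legal string, is the same as the ordinary step.
\end{proof}

\section{Reduction Graphs}\label{sec_graph}

Our graphs may have parallel edges. Each edge can be traversed in two
directions. An oriented edge $e$ runs from $\iota(e)$ to $\tau(e)$ and
has a string as its label; the opposite orientation $\bar e$ has the
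inverse label. A \emph{path} visits no vertex twice, and may consist
of a single vertex. Its label is the concatenation of the labels of
its edges, so the reversed path $\bar P$ has the inverse of the label
of $P$.

\begin{Definition}
Write $u=\delta_0p_1\delta_1\cdots p_n\delta_n$ with all $p_i$ active
and all $\delta_i\in\Pi_D^*$. The \emph{extended reduction graph}
$\E_{u,D}$ has the vertices
\[
s=I'_0,\quad I_1,\ I'_1,\ \ldots,\ I_n,\ I'_n,\quad I_{n+1}=t
\]
and three kinds of edges:
\begin{itemize}
\item a \emph{reality edge} from $I'_i$ to $I_{i+1}$ with label
$\delta_i$, for $0\le i\le n$;
\item a \emph{merge edge} from $I_i$ to $I'_i$ with label $p_i$, for
$1\le i\le n$;
\item \emph{desire edges} with label $\lambda$, for $1\le i<j\le n$:
these are $I_iI'_j$ and $I'_iI_j$ if $p_i=p_j$, and $I_iI_j$ and
$I'_iI'_j$ if $p_i=\bar p_j$.
\end{itemize}
Deleting the merge edges leaves the \emph{reduction graph} $\R_{u,D}$
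of \cite{BHR}.
\end{Definition}

In $\R_{u,D}$ the vertices $s$ and $t$ have degree one, and every
other vertex meets one reality edge and one desire edge. So one
component is a path from $s$ to $t$, and the others are cycles, called
the \emph{cyclic components}. This path is the only path from $s$ to
$t$ in $\R_{u,D}$, and it is the alternating walk considered in
\cite{BHR}. Its label is the \emph{reduct} $\red(u,D)$.

With the merge edges present, both kinds of desire edge have a single
description:
\begin{equation}\label{eq_square}
\parbox{0.82\textwidth}{\emph{If $e$ and $e'$ are distinct oriented
merge edges with the same label, then desire edges join $\iota(e)$ to
$\tau(e')$ and $\iota(e')$ to $\tau(e)$.}}
\tag{$*$}
\end{equation}
\[
\xymatrix@C=45pt@R=20pt{
\iota(e)\ar[r]^{p}\ar@{--}[dr] & \tau(e)\\
\iota(e')\ar[r]_{p}\ar@{--}[ur] & \tau(e')}
\]
Indeed, $e$ and $e'$ belong to positions $i\ne j$. If $p_i=p_j$, then
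both run towards their primed end or both away from it, and the two
pairs in \eqref{eq_square} are $I_iI'_j$ and $I'_iI_j$. If
$p_i=\bar p_j$, then exactly one runs towards its primed end, and the
pairs are $I_iI_j$ and $I'_iI'_j$.

\begin{Lemma}\label{lem_path}
Let $\varphi$ be a composition of active rules such that $\varphi^D$
is applicable to $u$. Then $\varphi^D(u)$ is the label of a path from
$s$ to $t$ in $\E_{u,D}$. If $\varphi^D(u)$ has no active letters,
then $\varphi^D(u)=\red(u,D)$.
\end{Lemma}

\begin{proof}
The reality and merge edges together form a path from $s$ to $t$ with
label $u$. For the induction step, let $P$ be a path from $s$ to $t$
with label $w$, and let $\rho^D$ be applicable to $w$. The active
letters of $w$ are the labels of the merge edges of $P$. So the
factorization of $w$ required by $\rho^D$ gives a factorization of
$P$, shown on the left below, in which $e,e'$ are oriented merge edges
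with label $p$ and $f,f'$ are oriented merge edges with label $q$:
\[
\begin{array}{lrcl}
\snr_p^D: & P_1\,e\,P_2\,e'\,P_3
  &\longmapsto& P_1\cdot P_3,\\[3pt]
\spr_p^D: & P_1\,e\,P_2\,\overline{e'}\,P_3
  &\longmapsto& P_1\cdot\bar P_2\cdot P_3,\\[3pt]
\sdr_{p,q}^D: & P_1\,e\,P_2\,f\,P_3\,e'\,P_4\,f'\,P_5
  &\longmapsto& P_1\cdot P_4\cdot P_3\cdot P_2\cdot P_5.
\end{array}
\]
As $P$ is a path, $e\ne e'$ and $f\ne f'$. Each dot on the right
stands for a desire edge supplied by \eqref{eq_square}. The first dot
of every line joins $\iota(e)$ to $\tau(e')$. The other dot of the
second line joins $\tau(e)$ to $\iota(e')$. The other dots of the
third line join $\iota(f')$ to $\tau(f)$, $\iota(e')$ to $\tau(e)$,
and $\iota(f)$ to $\tau(f')$. The pieces $P_i$ are vertex-disjoint, so
the right-hand side is a path from $s$ to $t$. Its label is
$\rho^D(w)$, because desire edges have label $\lambda$.

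Finally, a path whose label has no active letters uses no merge edges.
If it leads from $s$ to $t$, it is the unique such path in $\R_{u,D}$.
\end{proof}

\begin{Example}
For Example~\ref{ex_run} the successive paths and their labels are
\[
\begin{array}{l@{\qquad}l}
s\,I_1\,I'_1\,I_2\,I'_2\,I_3\,I'_3\,I_4\,I'_4\,t
  & 2\,4\,3\,\bar2\,\bar3\,4,\\[2pt]
s\,I_1\cdot I_3\,I'_2\,I_2\,I'_1\cdot I'_3\,I_4\,I'_4\,t
  & \bar3\,\bar4\,\bar3\,4,\\[2pt]
s\,I_1\,I_3\,I'_2\cdot I'_4\,t
  & 4.
\end{array}
\]
Hence $\red(u,D)=4$.
\end{Example}

\section{Characterization of Reducibility}\label{sec_main}

The main theorem of \cite{BHR} follows directly from the two lemmas.

\begin{Theorem}\label{th_main}
Suppose that $S\subseteq\{Snr,Spr,Sdr\}$, that $u$ and $v$ are legal,
and that $D=\dom(v)$ is contained in $\dom(u)$. The following are
equivalent:
\begin{enumerate}
\item[(a)] $u$ is reducible to $v$ in $S$;
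\item[(b)] $\rem_D(u)$ is successful in $S$, and $\red(u,D)=v$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (a), and let $\varphi$ be an $S$-reduction with $\varphi(u)=v$.
A rule removes its pointers entirely and $\dom(v)=D$, so all rules of
$\varphi$ are active. By Lemma~\ref{lem_relax}, $\varphi^D(u)=v$ and
$\varphi(\rem_D(u))=\rem_D(v)=\lambda$. Since $v$ has no active
letters, Lemma~\ref{lem_path} gives $v=\red(u,D)$.

Assume (b), and let $\varphi$ be a successful $S$-reduction of
$\rem_D(u)$; its rules are necessarily active. By
Lemma~\ref{lem_relax}(1), $\varphi^D(u)$ is defined and has no active
letters. So $\varphi^D(u)=\red(u,D)=v$ by Lemma~\ref{lem_path}. As $u$
and $v$ are legal, $|v|_D=2|D|=|u|_D$. By Lemma~\ref{lem_relax}(2),
$\varphi$ is applicable to $u$ and $\varphi(u)=v$.
\end{proof}

This also gives the sharper statement noted in \cite{BHR}: when
$\red(u,D)=v$, the reductions that take $u$ to $v$ are precisely the
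successful reductions of $\rem_D(u)$. Moreover, every legal string has
a successful reduction when all three types of rules are allowed
\cite[Theorem~9.1]{Book}. So in that case the first condition of (b)
can be dropped.

\begin{Corollary}
For $u$, $v$ and $D$ as in Theorem~\ref{th_main}, the string $u$ is
reducible to $v$ iff $\red(u,D)=v$.
\end{Corollary}

\section{Cyclic Components}\label{sec_cyclic}

The pieces discarded in the proof of Lemma~\ref{lem_path} account for
the rest of the reduction graph. This yields the result of
\cite[Section~9]{BHR} on loop recombination; successful reductions are
the case $D=\varnothing$.

\begin{Theorem}
Let $\varphi$ be a reduction of a legal string $u$, and let
$D=\dom(\varphi(u))$. The number of string negative rules in $\varphi$
equals the number of cyclic components of $\R_{u,D}$.
\end{Theorem}

\begin{proof}
The rules of $\varphi$ are active and $\varphi^D(u)=\varphi(u)$, so we
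can follow the paths constructed in Lemma~\ref{lem_path}. The first
path contains all vertices and all reality edges. Cuts are made only
at merge edges, so a vertex that is still on the path has its reality
edge on the path.

Positive and double rules keep all vertices of the path. A negative
rule discards the piece $P_2$. This piece has no merge edges, begins
with a reality edge, and runs from $\tau(e)$ to $\iota(e')$. By
\eqref{eq_square} a desire edge closes it to a cycle of $\R_{u,D}$,
that is, to a cyclic component. The last path is the component of $s$
and $t$. Every vertex outside it has been discarded exactly once, so
the negative rules correspond one-to-one to the cyclic components.
\end{proof}

\section{Discussion}

The characterization of reducibility rests on two facts. Each rule
reroutes a path in the fixed graph $\E_{u,D}$, and a relaxed reduction
is an ordinary one exactly when it loses no passive letter. The first
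fact takes one line per rule, with no subcases: the pieces $P_i$ are
arbitrary, so it does not matter which pointers they contain or
whether they reach an end of the string. Reduction functions, graph
isomorphisms and cyclic components play no part in the proof of
Theorem~\ref{th_main}.

Lemma~\ref{lem_path} uses only that a rule cuts at merge edges and
rejoins disjoint pieces along desire edges. The method may therefore
be useful for other systems of recombination rules with this property.

\begin{thebibliography}{99}

\bibitem{Thesis}
R.~Brijder, \emph{Models of Natural Computation: Gene Assembly and
Membrane Systems}, PhD thesis, Universiteit Leiden, 2008.

\bibitem{FourReg}
R.~Brijder, Sorting by reversals and the theory of 4-regular graphs,
arXiv:1701.07463, 2017.

\bibitem{Fibers}
R.~Brijder and H.J.~Hoogeboom, The fibers and range of reduction
graphs in ciliates, arXiv:cs/0702041, 2007.

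\bibitem{Algebra}
R.~Brijder and H.J.~Hoogeboom, The algebra of gene assembly in
ciliates, in: N.~Jonoska and M.~Saito (eds.), \emph{Discrete and
Topological Models in Molecular Biology}, Springer, 2014, 289--307.

\bibitem{BHM}
R.~Brijder, H.J.~Hoogeboom and M.~Muskulus, Strategies of loop
recombination in ciliates, arXiv:cs/0601135, 2006.

\bibitem{BHR}
R.~Brijder, H.J.~Hoogeboom and G.~Rozenberg, Reducibility of gene
patterns in ciliates using the breakpoint graph, \emph{Theoretical
Computer Science} 356 (2006), 26--45; arXiv:cs/0601122.

\bibitem{Book}
A.~Ehrenfeucht, T.~Harju, I.~Petre, D.M.~Prescott and G.~Rozenberg,
\emph{Computation in Living Cells: Gene Assembly in Ciliates},
Springer, 2004.

\bibitem{EHR}
A.~Ehrenfeucht, T.~Harju and G.~Rozenberg, Gene assembly through
cyclic graph decomposition, \emph{Theoretical Computer Science} 281
(2002), 325--349.

\bibitem{EPPR}
A.~Ehrenfeucht, I.~Petre, D.M.~Prescott and G.~Rozenberg, String and
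graph reduction systems for gene assembly in ciliates,
\emph{Mathematical Structures in Computer Science} 12 (2002),
113--134.

\bibitem{HP}
S.~Hannenhalli and P.A.~Pevzner, Transforming cabbage into turnip:
polynomial algorithm for sorting signed permutations by reversals,
\emph{Journal of the ACM} 46 (1999), 1--27.

\bibitem{Kotzig}
A.~Kotzig, Eulerian lines in finite 4-valent graphs and their
transformations, in: \emph{Theory of Graphs (Tihany, 1966)}, Academic
Press, 1968, 219--230.

\bibitem{Pevzner}
P.A.~Pevzner, DNA physical mapping and alternating Eulerian cycles in
colored graphs, \emph{Algorithmica} 13 (1995), 77--105.

\end{thebibliography}

\end{document}
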